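\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks,colorlinks=false]{hyperref}

\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ind}{ind}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fq}{\F_q}
\newcommand{\Gfq}{G(\Fq)}
\newcommand{\Ufq}{U(\Fq)}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[On norm elements and projective modules]{On norm elements and projective modules for Frobenius kernels and finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a connected reductive algebraic group defined over the field with $q = p^r$ elements. By a theorem of Drupieski, projectivity over the Frobenius kernel $G_r$ implies projectivity over $\Gfq$ for finite-dimensional rational $G$-modules. We give a short proof that treats all primes and all $\Fq$-forms at once. It rests on one observation: if $U$ is the unipotent radical of a Borel subgroup defined over $\Fq$, then the sum of the elements of $\Ufq$ has its lowest homogeneous component in the algebra of distributions on $U_r$.
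\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $k$ be an algebraically closed field of characteristic $p > 0$, and let $q = p^r$ with $r \geq 1$. Let $G$ be a connected reductive algebraic group over $k$ that is defined, but not necessarily split, over $\Fq$, and let $\sigma: G \to G$ be the corresponding Frobenius endomorphism. The scheme-theoretic kernel of $\sigma$ is the $r$-th Frobenius kernel $G_r$, and the fixed points of $\sigma$ form the finite group $\Gfq$. The \emph{Generalized Parshall Conjecture} asserts that every finite-dimensional rational $G$-module that is projective over $G_r$ is projective over $\Gfq$.

The case $r=1$ was posed as a question by Parshall \cite[5.3]{Parshall:1987}, and was settled by Lin and Nakano \cite{Lin:1999}, under some conditions on $p$, by comparing complexities. Their later argument for general $r$ \cite{Lin:2007} contained a gap, and the first complete proof is due to Drupieski \cite[Theorem 2.3]{Drupieski:2013}. He reduces to the simply-connected semisimple case, and uses the structure of projective $B_rT$-modules to choose a basis of weight vectors over the algebra of distributions on $U_r$. (Here $B = TU$ is a Borel subgroup.) He then shows by induction on weights that this basis generates the module over $\Ufq$, using a Vandermonde matrix to pass between root elements and sums of divided powers. A second proof, for simple groups in good characteristic, was given by Levy, Ngo, and \v{S}ivic \cite{Levy:2021}. They deduce the result from the stronger inequality $c_{\Gfq}(M) \leq \frac{r}{r+1} c_{G_r}(M)$ between complexities.

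In this note we prove the conjecture by following the action of a single operator, the norm element $\nu = \sum_{u \in \Ufq} u$. Its lowest homogeneous component is a distribution on $U_r$, simply because $\sigma$ raises the degrees of functions on $U$ without changing their values on $\Ufq$ (Lemma \ref{lemma:norm}). A few lines of linear algebra then show that a $B$-module has at least as large a free submodule over $\Ufq$ as it has over $U_r$ (Theorem \ref{theorem:B}), and the conjecture follows (Theorem \ref{theorem:GPC}). The proof needs no divided powers, no Vandermonde argument, no theory of $B_rT$-modules, no induction on weights, and no support varieties. It applies directly to every reductive group over $\Fq$, so no reduction to the simply-connected or split case is needed either.

Several of the ideas are not ours. The passage to $\Ufq$ and to an associated graded object goes back to \cite{Lin:1999}. The use of weights to compare the actions of $\Ufq$ and $U_r$, and the final dimension count, come from \cite{Drupieski:2013}. That norm elements detect free submodules for $p$-groups is standard, and sums of polynomials of small degree over $\Fq$-points are familiar from the proof of the Chevalley--Warning theorem \cite[I.2]{Serre:1973}. Our contribution is Lemma \ref{lemma:norm} with its coordinate-free proof, and the observation that it alone suffices. Section \ref{section:comparison}, which is not needed for the proof, explains the relation with \cite{Drupieski:2013} and the role of the hypotheses.

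\subsection{Notation} \label{subsection:notation}

Fix a maximal torus $T$ and a Borel subgroup $B \supset T$, both defined over $\Fq$ \cite[\S 1.17]{Carter:1985}. Write $U$ for the unipotent radical of $B$, $\Phi^+$ for the set of roots of $T$ in $U$, and $N$ for $\dim U$. Modules for $U_r = \ker(\sigma|_U)$ are the same as modules for the algebra of distributions $\Dist(U_r) = k[U_r]^*$. We use the following textbook facts.
\begin{enumerate}
\item[(a)] The group $\Ufq$ has order $q^N$ and is a Sylow $p$-subgroup of $\Gfq$ \cite[\S 2.9]{Carter:1985}. Hence a $k\Gfq$-module is projective if its restriction to $\Ufq$ is projective.
\item[(b)] The algebra $\Dist(U_r)$ has dimension $q^N$. It is local because $U_r$ is unipotent, so its projective modules are free \cite[I.2.14, I.8.6, I.9.6]{Jantzen:2003}.
\item[(c)] A projective module for a finite group scheme remains projective over each closed subgroup scheme \cite[I.4.12, I.5.13, I.8.10]{Jantzen:2003}.
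\end{enumerate}

\section{The Generalized Parshall Conjecture}

\subsection{A grading on functions and modules}

Let $\lambda = \sum_{\alpha \in \Phi^+} \alpha^\vee : \G_m \to T$. The Galois group of $\Fq$ permutes the summands, so $\lambda$ is defined over $\Fq$; that is, $\sigma(\lambda(t)) = \lambda(t^q)$. Grade $k[U]$ by setting
\[
k[U]_n = \{ f \in k[U] : f(\lambda(t) u \lambda(t)^{-1}) = t^n f(u) \text{ for all } t \in k^\times,\ u \in U \}.
\]
As a variety, $U$ is the product of its root subgroups, and $\langle \alpha, \lambda \rangle > 0$ for all $\alpha \in \Phi^+$. Thus $k[U] = \bigoplus_{n \geq 0} k[U]_n$, and the functions vanishing at the identity form the ideal $\bigoplus_{n > 0} k[U]_n$. From $\sigma(\lambda(t)) = \lambda(t^q)$ we get
\begin{equation} \label{eq:frobenius}
f \circ \sigma \in k[U]_{qn} \quad \text{for } f \in k[U]_n.
\end{equation}
Given $\mu \in k[U]^*$, let $\mu_n$ be the functional that agrees with $\mu$ on $k[U]_n$ and vanishes in all other degrees.

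Let $M$ be a finite-dimensional rational $B$-module, and let $M_j$ be the subspace on which $\lambda(t)$ acts as $t^j$, so that $M = \bigoplus_{j \in \Z} M_j$. Each $\mu \in k[U]^*$ acts on $M$ by the rule $\xi(\mu.m) = \mu(c_{\xi,m})$, where $\xi \in M^*$ and $c_{\xi,m}$ is the function $u \mapsto \xi(u.m)$. This gives the usual actions of $\Dist(U_r) \subset k[U]^*$ and of the points of $U$, the latter viewed as evaluation functionals. If $m \in M_j$, and if $\xi$ vanishes on all $M_i$ with $i \neq j+n$, then $c_{\xi,m} \in k[U]_n$. Therefore
\begin{equation} \label{eq:action}
\mu.m = \sum_{n \geq 0} \mu_n.m \quad \text{and} \quad \mu_n.m \in M_{j+n} \quad \text{for } m \in M_j.
\end{equation}

\subsection{The lowest component of the norm element}

Regard the norm element $\nu = \sum_{u \in \Ufq} u$ as the functional $f \mapsto \sum_{u \in \Ufq} f(u)$ on $k[U]$. It is nonzero, since a regular function can take any prescribed values on a finite set. Let $d$ be the least integer with $\nu_d \neq 0$.

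\begin{lemma} \label{lemma:norm}
The functional $\nu_d$ lies in $\Dist(U_r)$.
\end{lemma}

\begin{proof}
We must show that $\nu_d$ vanishes on the ideal defining $U_r = \ker(\sigma|_U)$. This ideal is spanned by the products $h = (f \circ \sigma) g$ with $f \in k[U]_a$, $g \in k[U]_b$, and $a > 0$. By \eqref{eq:frobenius}, $h$ is homogeneous of degree $qa+b$, so we may assume that $qa+b = d$. The functions $h$ and $fg$ agree on $\Ufq$, and $fg$ has degree $a+b < d$. Hence $\nu_d(h) = \nu(h) = \nu(fg) = 0$.
\end{proof}

\subsection{Free submodules of modules for Borel subgroups}

\begin{theorem} \label{theorem:B}
Let $M$ be a finite-dimensional rational $B$-module. If $M$ contains a free $\Dist(U_r)$-submodule of rank $s$, then it contains a free $k\Ufq$-submodule of rank $s$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:norm}, $\nu_d$ is a nonzero element of $\Dist(U_r)$, so it sends a basis of the given free submodule to $s$ linearly independent vectors. Thus $\dim \nu_d.M \geq s$, and we can choose homogeneous vectors $m_1,\ldots,m_s \in M$ such that the $\nu_d.m_i$ are linearly independent. We claim that the homomorphism
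\[
(k\Ufq)^{\oplus s} \to M, \qquad (a_1,\ldots,a_s) \mapsto \sum_i a_i.m_i,
\]
is injective. If not, then since $\Ufq$ is a $p$-group, the kernel contains a nonzero fixed vector. Such a vector has the form $(c_1\nu,\ldots,c_s\nu)$ with $c_i \in k$, so $\sum_i c_i \, \nu.m_i = 0$. Let $j$ be the least degree of an $m_i$ with $c_i \neq 0$. By \eqref{eq:action}, the component of this relation in degree $j+d$ is $\sum_{m_i \in M_j} c_i \, \nu_d.m_i = 0$. This contradicts the choice of the $m_i$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}[Drupieski] \label{theorem:GPC}
Let $G$ be a connected reductive group defined over $\Fq$. Then every finite-dimensional rational $G$-module $M$ that is projective over $G_r$ is projective over $k\Gfq$.
\end{theorem}

\begin{proof}
By (b) and (c), $M$ is free over $\Dist(U_r)$, say of rank $s$, and $\dim M = sq^N$. By Theorem \ref{theorem:B}, $M$ contains a free $k\Ufq$-submodule of rank $s$. By (a), this submodule also has dimension $sq^N$, so it is all of $M$. Since $\Ufq$ is a Sylow $p$-subgroup, $M$ is projective over $k\Gfq$.
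\end{proof}

\section{Comparison with earlier results} \label{section:comparison}

\subsection{The norm element for split groups}

Suppose $G$ is split, and write $\Phi^+ = \{\alpha_1,\ldots,\alpha_N\}$. The root elements act as $x_\alpha(a) = \sum_{n \geq 0} a^n X_{\alpha,n}$, where the $X_{\alpha,n}$ are the divided powers of a root vector. The sum $\sum_{a \in \Fq} a^n$ is $-1$ if $n$ is a positive multiple of $q-1$, and is $0$ otherwise. Hence
\[
\nu = (-1)^N \prod_{i=1}^N \Big( \sum_{j \geq 1} X_{\alpha_i,j(q-1)} \Big)
\quad \text{and} \quad
\nu_d = (-1)^N \prod_{i=1}^N X_{\alpha_i,q-1}.
\]
Up to sign, these two operators occur in the first step of the induction that proves \cite[Theorem 2.2]{Drupieski:2013}. That induction goes on to treat all monomials in the $X_{\alpha,n}$ with $n < q$. The proof above shows that one monomial is enough, and that there is no need to compute it.

\subsection{Failure under weaker hypotheses}

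Beyond the action of $U$, Theorem \ref{theorem:B} uses only the grading on $M$. The grading cannot be dropped: \cite[Example 2.4]{Drupieski:2013} exhibits, for $G = SL_2$, a rational $U$-module that is free over $U_r$ and trivial over $\Ufq$. Finite-dimensionality is essential for the dimension count in Theorem \ref{theorem:GPC}, and it cannot be dropped either. Hardesty, Nakano, and Sobaje \cite{Hardesty:2017} show that the infinite-dimensional module $\ind_{G(\Fp)}^G k$ gives a counterexample.

\end{document}
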